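\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\sd}{\,\circledS\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Geodesic flows on semidirect products with tensor fields:\\
classification and dual pairs of singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
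\maketitle

\begin{abstract}\noindent
The EPDiff equation and its extensions by gauge groups have measure-valued solutions described by a dual pair of momentum maps. Holm and Tronci asked what happens on $\Diff\sd\T$ when $\T$ is a space of tensor fields. This paper answers the question for every tensor type, with or without a non-Abelian gauge group. The coadjoint orbits that consist of measures are characterized by a first-order differential condition. For an irreducible type, such orbits contain singular charges exactly when the tensors are covariant and their Young diagram has fewer rows than the dimension of space. The number of rows is the least Hausdorff dimension of the charge. All such momenta with smooth weights on a closed submanifold come from one Kaluza-Klein momentum map. We give necessary and sufficient conditions for this map to belong to a dual pair, and for the two group actions to be mutually completely orthogonal. These conditions sharpen the known results for EPDiff and for gauge groups. The exact two-forms of magnetohydrodynamics are included.
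\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Singular solutions and their supports}
Continuum equations often have solutions concentrated on thin sets, and the possible sets depend on the quantity being transported. Mass can be concentrated at a point. Magnetic flux can be concentrated on a loop, but not at a point. The force exerted by a transported tensor adds a further restriction. This force contains the divergence of a stress, so a delta-like tensor will usually produce derivatives of delta functions in the momentum. The present paper determines when these derivatives are absent and describes the Hamiltonian geometry of the resulting solutions.

\subsection{The EPDiff equation and its gauge extensions}
The EPDiff equation governs geodesics of right-invariant metrics on $\Diff(\R^n)$. In one dimension it includes the dispersionless Camassa-Holm equation \cite{CH}. Holm and Marsden \cite{HM} showed that its singular solutions
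\[
m(x)=\int_S P(s)\,\delta(x-Q(s))
\]
define a momentum map on $T^*\Emb(S,\R^n)$, and they paired it with the momentum map for relabelling $S$. Holm and Tronci \cite{HT} extended the construction to fluids carrying a scalar or non-Abelian charge. The following notions make the pairing precise.

\begin{definition}[Dual pairs \cite{We,GV1,GV2}]
Let $\J_L,\J_R$ be equivariant momentum maps for commuting actions on a weak symplectic manifold $(\mathcal P,\Omega)$. Let $\mathfrak l_z,\mathfrak r_z\subset T_z\mathcal P$ be the spaces of infinitesimal generators, so that $\ker T_z\J_L=\mathfrak l_z^\Omega$ and $\ker T_z\J_R=\mathfrak r_z^\Omega$. The maps form a \emph{dual pair} at $z$ if
\begin{equation}\label{dual}
(\ker T_z\J_L)^\Omega=\ker T_z\J_R,\qquad(\ker T_z\J_R)^\Omega=\ker T_z\J_L .
\end{equation}
The actions are \emph{mutually completely orthogonal} at $z$ if $\ker T_z\J_L=\mathfrak r_z$ and $\ker T_z\J_R=\mathfrak l_z$.
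\end{definition}

Gay-Balmaz, Tronci and Vizman \cite{GTV} constructed the two momentum maps for arbitrary principal bundles. Gay-Balmaz and Vizman proved complete orthogonality for EPDiff \cite{GV1} and for trivial bundles with compact structure group \cite{GV2}, assuming that momentum and charge have no common zero on $S$. These are the results closest to ours. Haller and Vizman obtained related dual pairs for the contact and volume-preserving groups \cite{HV1,HV2}.

In the gauge theories just cited, diffeomorphisms act on the additional fields by composition. The conclusions of \cite{HT} pose the problem for tensor fields, on which the Jacobian also acts, and single out the exact two-forms of magnetohydrodynamics (MHD).

\subsection{The EP$(\Diff\sd\T)$ equations}
A \emph{tensor type} is a finite direct sum $F$ of irreducible $GL^+(n,\R)$-submodules of spaces of tensor densities, of any valence and any real weight. Let $K$ be a matrix Lie group acting linearly on $F$ and commuting with $GL^+(n,\R)$. Put
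\[
\Gamma=K\ltimes F,\qquad V=\mathrm{Lie}(\Gamma)=\mathfrak k\oplus F,\qquad W=V^* .
\]
The group $GL^+(n,\R)$ acts on $\Gamma$ by automorphisms, trivially on $K$. Orientation-preserving diffeomorphisms act on $\T=C^\infty(\R^n,\Gamma)$ by pullback:
\[
\eta^*h=(D\eta)^{-1}\cdot(h\circ\eta),\qquad
\pounds_u\lambda=u\cdot\nabla\lambda-(Du)\cdot\lambda\quad\text{for }\lambda:\R^n\to V .
\]
Pure tensor fields correspond to trivial $K$, and the setting of \cite{HT} to $F=0$.

A momentum is a compactly supported distribution $\nu=(m,a)$ with values in $\R^{n*}\oplus W$. We call $a$ the \emph{charge}. The Hamiltonian and the velocity are
\[
H(\nu)=\tfrac12\la\nu,G*\nu\ra,\qquad \xi=(u,\lambda)=G*\nu=(G_1*m,\;G_2*a).
\]
The geodesic equations \cite{HMR} state that, for every smooth test field $\zeta=(v,f)$,
\begin{equation}\label{EP}
\frac{d}{dt}\la\nu,\zeta\ra=\la m,[u,v]\ra+\la a,\ \pounds_uf-\pounds_v\lambda-[\lambda,f]\ra ,
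\end{equation}
where $[u,v]=u\cdot\nabla v-v\cdot\nabla u$. For $F=0$ these are the equations of \cite{HT}, up to the sign convention for the bracket of $\mathfrak k$.

In statements about time evolution we assume that $G$ is smooth and bounded with all its derivatives, that $\la\nu,G*\nu'\ra$ is symmetric and positive semidefinite, and that $G_2(0):W\to V$ is invertible. Gaussian kernels are an example. The statements about coadjoint orbits, momentum maps and dual pairs do not involve $G$.

\subsection{Plan of the paper}
Section \ref{s2} characterizes the coadjoint orbits that consist of measures (Theorem \ref{orbits}) and finds the least dimension of their charges (Theorem \ref{dimension}). No regularity of the support is assumed. The dimension bound combines a highest weight calculation with a theorem of Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}.

Section \ref{s3} constructs the singular solution momentum map and identifies its image (Theorem \ref{momap}). Section \ref{s4} determines exactly where the dual pair property and complete orthogonality hold (Theorem \ref{pair}). Section \ref{s5} treats exact forms and MHD.

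\section{Measure-valued solutions of EP$(\Diff\sd\T)$}\label{s2}

\subsection{The coadjoint action and the flow}
The group $\G=\Diff\sd\T$ consists of pairs $\gamma=(\eta,h)$, with product
\[
(\eta',h')(\eta,h)=(\eta'\circ\eta,\ (\eta^*h')\,h).
\]
Since momenta have compact support, we impose no condition at infinity. A time-dependent velocity $\xi=(u,\lambda)$, bounded with its derivatives, generates a curve $\gamma^\xi_t$ from the identity through
\begin{equation}\label{flow}
\dot\eta=u\circ\eta,\qquad \dot h=(\eta^*\lambda)\,h .
\end{equation}
The right translate of $(v,f)$ to $\gamma$ is $(v\circ\eta,(\eta^*f)h)$. The left translate of $(v_0,f_0)$ is $(D\eta\,v_0,\pounds_{v_0}h+hf_0)$. Equating them gives the coadjoint action
\begin{equation}\label{coad}
\la\gamma\cdot\nu,(v,f)\ra=\la m,\eta^*v\ra+\big\la a,\ \Ad_{h^{-1}}\eta^*f-h^{-1}\pounds_{\eta^*v}h\big\ra .
\end{equation}
Its derivative at the identity in the direction $\xi$ is the right side of \eqref{EP}.

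The next result uses the standard argument for smooth kernels, cf.\ \cite{Yo}.

\begin{proposition}[Global flow]\label{exist}
For each momentum $\nu_0$, equation \eqref{EP} has a unique solution with $\nu(0)=\nu_0$ among $C^1$ curves of compactly supported distributions. It exists for all $t\in\R$ and satisfies $\nu(t)=\gamma_t^\xi\cdot\nu_0$.
\end{proposition}

\begin{proof}
Differentiating $(\gamma_t^\xi)^{-1}\cdot\nu(t)$ shows that, for given $\xi$, equation \eqref{EP} is equivalent to $\nu(t)=\gamma_t^\xi\cdot\nu_0$. Solutions therefore correspond to fixed points of
\[
\Phi(\xi)(t)=G*(\gamma_t^\xi\cdot\nu_0).
\]
Let $\nu_0$ have order $r$. Consider the ball of radius $R=1+\|G*\nu_0\|_{C^{r+3}}$ in $C([-T,T];C_b^{r+3})$, with $T\le1$. The value of \eqref{coad} on $\nu_0$ involves derivatives of $\eta$ up to order $r+2$, and of $h$ and $\zeta$ up to order $r+1$. Gronwall's inequality for the differentiated system \eqref{flow} gives, on this ball,
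\[
\big|\la\gamma_t^\xi\cdot\nu_0-\gamma_t^{\xi'}\cdot\nu_0,\zeta\ra\big|
\le C_R\,T\,\|\xi-\xi'\|\,\|\zeta\|_{C^{r+2}} .
\]
Take for $\zeta$ the translates of the derivatives of $G$. Since $\Phi(0)=G*\nu_0$, it follows that $\Phi$ is a contraction of the ball for small $T$. Its fixed point is smooth in $x$ because $G$ is. This proves local existence and uniqueness.

The right side of \eqref{EP} vanishes for $\zeta=\xi$, so $H$ is conserved. Apply the Cauchy-Schwarz inequality for $\la\cdot,G*\cdot\ra$ to $\nu(t)$ and a derivative of a Dirac mass. This gives $\|\xi(t)\|_{C^j}\le C_jH^{1/2}$ for every $j$. Hence $\gamma_t^\xi$ and $\nu(t)$ have limits at any finite endpoint of the interval of existence, and the solution continues.
\end{proof}

\subsection{Orbits that consist of measures}
Let $E_{ij}=e_i\otimes e^j$ be the elementary matrices. They act on $W$ by $\la E_{ij}w,f\ra=-\la w,E_{ij}f\ra$.

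\begin{definition}[Admissible charge]
A $W$-valued measure $a$ is \emph{admissible} if the distributions
\[
D_ia:=\sum_{j=1}^nE_{ij}\,\partial_ja,\qquad i=1,\dots,n,
\]
are measures.
\end{definition}

For $F=0$ every measure is admissible, which explains why no such condition occurs in \cite{HT}.

\begin{theorem}[Measure-valued orbits]\label{orbits}
Let $\nu=(m,a)$ be a compactly supported measure.
\begin{enumerate}
\item[(i)] The coadjoint orbit of $\nu$ consists of measures if and only if $a$ is admissible. In that case the solution starting at $\nu$ is a measure with admissible charge for all time.
\item[(ii)] Suppose that $a$ is not admissible. For every $b\in C_c^\infty(\R^n,W)$ outside a proper closed affine subspace, the solution starting at $(m,a+b)$ fails to be a measure at all sufficiently small times $t\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For smooth $f:\R^n\to V$, the product rule gives
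\begin{equation}\label{force}
\la a,\pounds_vf\ra=\sum_i\la a,v^i\partial_if\ra-\sum_{i,j}\la E_{ij}a,v^i\partial_jf\ra-\sum_i\la D_ia,v^if\ra .
\end{equation}
Let $\mathcal M$ be the set of $f$ for which all the scalar distributions $f\cdot D_ia$ are measures. It is a $C^\infty(\R^n)$-module and contains all $\mathfrak k$-valued functions. By \eqref{force}, the functional $v\mapsto\la a,\pounds_vf\ra$ is a measure exactly when $f\in\mathcal M$.

Factor $h=\kappa\theta$, with $\kappa$ valued in $K$ and $\theta$ valued in $F$. Then
\[
h^{-1}\pounds_vh=\Ad_{\theta^{-1}}(\kappa^{-1}\,v\cdot\nabla\kappa)+\pounds_v\theta .
\]
Only the last term contains derivatives of $v$. Formula \eqref{coad} now shows that
\begin{equation}\label{crit}
(\eta,\kappa\theta)\cdot\nu\ \text{ is a measure}\quad\Longleftrightarrow\quad\theta\in\mathcal M .
\end{equation}
This holds for all $\theta$ exactly when $a$ is admissible. Together with Proposition \ref{exist}, this proves (i).

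For (ii), consider the subspaces $\mathcal M(x)=\{f(x):f\in\mathcal M\}\subset V$. If $\mathcal M(x)=V$, then $\mathcal M$ contains a frame near $x$, so each $D_ia$ is a measure near $x$. Thus there is a point $x$ with $\mathcal M(x)\ne V$. The continuous linear map $b\mapsto(G_2*b)(x)$ is onto $V$, because $G_2(0)$ is invertible and $b$ can approximate a Dirac mass at $x$. Hence
\[
\{b:\ (G_2*(a+b))(x)\in\mathcal M(x)\}
\]
is a proper closed affine subspace. Take $b$ outside it, and note that replacing $a$ by $a+b$ does not change $\mathcal M$.

By \eqref{flow}, $\theta_t(x)=t\lambda_F(0,x)+o(t)$, where $\lambda_F$ is the $F$-component of $\lambda$. Since $\mathfrak k\subset\mathcal M(x)$, we have $\lambda_F(0,x)\notin\mathcal M(x)$. Therefore $\theta_t\notin\mathcal M$ for small $t\ne0$, and \eqref{crit} applies.
\end{proof}

\begin{remark}[Exceptional solutions]
The perturbation in (ii) cannot be omitted. Take traceless endomorphism fields with the Frobenius inner product and a scalar Gaussian $G_2$. For a nonzero symmetric traceless matrix $w$, the momentum $(0,w\delta_0)$ is stationary, since $\nabla G_2(0)=0$ and $\mathrm{tr}(w[A,w])=0$ for all $A$. Its charge is not admissible, by Theorem \ref{dimension} below.
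\end{remark}

\subsection{The dimension of an admissible charge}
The operators $D_i$ preserve each irreducible summand of $W$, so admissibility can be tested one summand at a time. Each summand has a unique line annihilated by all $E_{ij}$ with $i<j$. On this line $E_{ii}$ acts by a real number $\mu_i$, and the differences $\mu_i-\mu_{i+1}$ are nonnegative integers. The \emph{highest weight} $\mu$ determines the summand \cite{FH}. Define
\[
\ell(\mu)=\max\{i:\mu_i\ne0\},\qquad\ell(0)=0 .
\]
If $\ell(\mu)<n$, then $\mu$ is a partition of an integer $p$, and its Young diagram has $\ell(\mu)$ rows. The summand is then isomorphic to the image $\mathbb S_\mu\R^n\subset(\R^n)^{\otimes p}$ of a Young symmetrizer, and the corresponding fields $\lambda$ are covariant $p$-tensors with that symmetry. We use these identifications throughout. Some values are
\begin{center}
\begin{tabular}{lc}
fields $\lambda$ & $\ell$\\ \hline
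functions and $\mathfrak k$-valued functions & $0$\\
symmetric covariant tensors of positive degree & $1$\\
covariant tensors with the symmetries of curvature & $2$\\
$p$-forms & $p$\\
vector fields, densities, traceless endomorphisms & $n$
\end{tabular}
\end{center}
For a linear subspace $L\subset\R^n$, put
\[
W_L=\{w\in W:\ A\cdot w=0\text{ for every matrix $A$ with }A|_L=0\}.
\]

\begin{lemma}\label{weight}
Let $W$ be irreducible with highest weight $\mu$. Then $W_L\neq0$ if and only if $\dim L\ge\ell(\mu)$. If $\ell(\mu)<n$, then $W_L=\mathbb S_\mu L$.
\end{lemma}

\begin{proof}
We may assume $L=\mathrm{span}(e_1,\dots,e_k)$ with $k<n$. The matrices vanishing on $L$ are spanned by the $E_{ij}$ with $j>k$. They form an ideal in the Lie algebra of matrices preserving $L$, so $W_L$ is invariant under upper triangular matrices. If $W_L\ne0$, Engel's theorem shows that it contains the highest weight line. This line is then annihilated by $E_{jj}$ for $j>k$, whence $\ell(\mu)\le k$.

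Now let $W=\mathbb S_\mu\R^n$. The matrix $\sum_{j>k}E_{jj}$ multiplies a basis tensor by the number of its indices exceeding $k$. Hence $W_L\subset L^{\otimes p}$. Conversely, every matrix vanishing on $L$ annihilates $L^{\otimes p}$. So $W_L=W\cap L^{\otimes p}=\mathbb S_\mu L$, which is nonzero when $\mu$ has at most $k$ rows \cite[Theorem 6.3]{FH}.
\end{proof}

\begin{lemma}\label{tangent}
Let $a$ be a locally finite admissible measure supported on a properly embedded submanifold $N$. Then $(da/d|a|)(x)\in W_{T_xN}$ for $|a|$-almost every $x$.
\end{lemma}

\begin{proof}
Let $y$ be a smooth function vanishing on $N$. Both $a$ and $D_ia$ are measures supported on $N$, so $ya=0$ and $yD_ia=0$. Therefore $0=D_i(ya)=(e_i\otimes dy)\cdot a$. Locally, finitely many such matrices $e_i\otimes dy$ span the matrices vanishing on $T_xN$.
\end{proof}

Write $\Ha^\ell$ for Hausdorff measure and $\mathcal I^\ell$ for integral-geometric measure. For arbitrary supports we use the first-order case of \cite[Theorem 1.3]{ADHR}, which extends the theorem of De Philippis and Rindler \cite{DR}:

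\begin{quote}
Let a vector-valued Radon measure $\sigma$ satisfy $\sum_jA_j\partial_j\sigma+A_0\sigma=0$, with constant matrices $A_j$. Let $E$ be a Borel set with $\mathcal I^\ell(E)=0$. Then, for $|\sigma|$-almost every $x\in E$, every $\ell$-dimensional space of covectors contains some $\omega\ne0$ with $\sum_j\omega_jA_j\,(d\sigma/d|\sigma|)(x)=0$.
\end{quote}

\begin{theorem}[Sharp dimension]\label{dimension}
Let $a$ be an admissible charge with values in an irreducible summand of highest weight $\mu$, and put $\ell=\ell(\mu)$.
\begin{enumerate}
\item[(i)] The measure $|a|$ vanishes on every $\Ha^\ell$-null set.
\item[(ii)] The restriction of $a$ to a Borel set of $\sigma$-finite $\Ha^\ell$-measure has the form $w\,\Ha^\ell|_R$, where $R$ is $\ell$-rectifiable and $w(x)\in W_{T_xR}$ almost everywhere.
\item[(iii)] For every real $d\in[\ell,n]$, the summand admits a nonzero admissible charge whose support has Hausdorff dimension $d$.
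\end{enumerate}
In particular, admissible charges with a nonzero singular part exist if and only if the type is covariant with fewer than $n$ rows. Point charges exist only for $\mu=0$.
\end{theorem}

\begin{proof}
Parts (i) and (ii) are immediate for $\ell=0$, so let $\ell\ge1$. Apply the quoted theorem to $\sigma=(a,b_1,\dots,b_n)$ and the system $D_ia-b_i=0$. Suppose $\mathcal I^\ell(E)=0$, and let $w$ be the first component of $d\sigma/d|\sigma|$ at a point of $E$ where the conclusion holds. The subspace
\[
C=\{\omega:\ (e_i\otimes\omega)\cdot w=0\text{ for all }i\}
\]
meets every $\ell$-dimensional subspace nontrivially. Its annihilator $L\subset\R^n$ thus has dimension less than $\ell$. Since $w\in W_L$, Lemma \ref{weight} gives $w=0$. Hence $|a|(E)=0$. Every $\Ha^\ell$-null set is $\mathcal I^\ell$-null, and (i) follows.

By the Besicovitch-Federer theorem, purely unrectifiable sets of finite $\Ha^\ell$-measure are also $\mathcal I^\ell$-null \cite[Chapter 18]{Ma}. This gives the representation in (ii). For $\Ha^\ell$-almost every $x\in R$, the rescaled measures $a_r(B)=r^{-\ell}a(x+rB)$ converge weakly to $w(x)\Ha^\ell|_{T_xR}$. Also $|D_ia|(B_r(x))=O(r^\ell)$ for $\Ha^\ell$-almost every $x$, as holds for any finite measure. At such points $D_ia_r$ has mass $O(r)$ on bounded sets. The limit measure is therefore annihilated by each $D_i$, and Lemma \ref{tangent} gives $w(x)\in W_{T_xR}$.

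For (iii), write $x=(x',x'')\in\R^\ell\times\R^{n-\ell}$. By Lemma \ref{weight}, the summand contains a nonzero $w\in W_{\R^\ell}$. Let $\chi(x')$ be a smooth function whose support is a ball. Let $\varrho$ be a probability measure on $\R^{n-\ell}$ whose support is compact and has dimension $d-\ell$. Then $a=w\,\chi\,dx'\otimes\varrho$ has support of dimension $d$, and
\[
D_ia=\sum_{j\le\ell}(E_{ij}w)\,\partial_j\chi\,dx'\otimes\varrho
\]
is a measure.
\end{proof}

\section{The singular solution momentum map for EP$(\Diff\sd\T)$}\label{s3}

Let $S$ be a compact manifold without boundary, of dimension $k<n$. It may be disconnected, so that several filaments or sheets are treated together.

\subsection{Kaluza-Klein phase space and the left action}
Decompose the tensor type as
\[
F=F'\oplus\bigoplus_{\ell(\mu)<n}\mathbb S_\mu\R^{n*}\otimes U_\mu ,
\]
where $F'$ collects the summands with $\ell=n$. The group $K$ preserves $F'$ and acts on the multiplicity spaces $U_\mu$. Let $\T(S)$ be the group of smooth sections of the bundle of groups
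\[
K\ltimes\bigoplus_\mu\mathbb S_\mu T^*S\otimes U_\mu ,
\]
and let $\mathfrak t(S)$ be its Lie algebra.

An embedding $Q:S\to\R^n$ defines a homomorphism $Q^*:\T\to\T(S)$, which pulls back the gauge and covariant components and discards $F'$. It is onto at the level of Lie algebras, and $(\eta\circ Q\circ\psi)^*=\psi^*Q^*\eta^*$. By Lemma \ref{weight}, its transpose identifies the smooth dual of $\mathfrak t(S)$ with the densities $w$ on $S$ that satisfy
\begin{equation}\label{wtan}
w(s)\in W_{L(s)},\qquad L(s)=DQ(T_sS).
\end{equation}

The Kaluza-Klein configuration space is $\Emb(S,\R^n)\times\T(S)$. It carries a left action of $\G$ and a commuting right action of $\Diff(S)\sd\T(S)$:
\[
(\eta,h)\cdot(Q,g)=(\eta\circ Q,\ (Q^*h)\,g),\qquad
(Q,g)\cdot(\psi,c)=(Q\circ\psi,\ (\psi^*g)\,c).
\]
Let $\mathcal P$ be its smooth cotangent bundle. A point of $\mathcal P$ is $z=(Q,P,g,w)$, where $P$ is an $\R^{n*}$-valued density on $S$ and $w$ belongs to the smooth dual of $\mathfrak t(S)$. The canonical forms are
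\[
\Theta=\int_S P\cdot\delta Q+\la w,\delta g\,g^{-1}\ra,\qquad\Omega=-d\Theta .
\]
The derivatives of both actions are differential operators composed with changes of variables. Since $S$ has no boundary, their transposes preserve smooth densities. Both actions therefore lift to $\mathcal P$.

\begin{theorem}[Singular solution momentum map]\label{momap}
The left action has the equivariant momentum map
\begin{equation}\label{JL}
\la\J_L(z),(u,\lambda)\ra=\int_SP\cdot u(Q)+\la w,Q^*\lambda\ra ,
\end{equation}
that is, $\J_L(z)=\int_S(P,w)\,\delta(x-Q)$ under the identification \eqref{wtan}. For a momentum $(m,a)$ given by smooth densities on an embedded copy of $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] its coadjoint orbit consists of measures;
\item[(b)] the density of $a$ satisfies \eqref{wtan};
\item[(c)] it belongs to the image of $\J_L$.
\end{enumerate}
\end{theorem}

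\begin{proof}
The generator of $(u,\lambda)$ on the configuration space is $(u\circ Q,(Q^*\lambda)g)$. The momentum map of a cotangent lift is the contraction of $\Theta$ with the generator, and it is equivariant \cite{MR}. This gives \eqref{JL}.

Theorem \ref{orbits} and Lemma \ref{tangent} show that (a) implies (b). The identification \eqref{wtan} shows that (b) implies (c). Finally, $\gamma\cdot\J_L(z)=\J_L(\gamma\cdot z)$ is a measure for every $\gamma$, so (c) implies (a).
\end{proof}

Thus no equivariant momentum map can produce smoothly weighted measures on copies of $S$ beyond those in \eqref{JL}.

\begin{remark}[Related constructions]
For differential forms and fixed $w$, the functions \eqref{JL} occur as sigma-model and brane currents \cite{AS,BZ,ASV}. Singular one-forms and two-forms also occur in the gradient flows of \cite{HPT}. The use of a cyclic variable $g$ conjugate to the charge follows \cite{HT}. For $F=0$, the two actions above are those of \cite{GTV,GV2}.
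\end{remark}

\subsection{Collective Hamiltonian}
Write $\delta Q=Y\circ Q$ for a vector field $Y$ on $\R^n$. The variation of \eqref{JL} is
\begin{equation}\label{dJL}
\delta\la\J_L,(u,\lambda)\ra=\int_S\delta P\cdot u(Q)+\la\delta w,Q^*\lambda\ra
+P\cdot(Y\cdot\nabla u)(Q)+\la w,Q^*\pounds_Y\lambda\ra .
\end{equation}
Consequently the generator $\xi\cdot z$ of $\xi=(u,\lambda)$ on $\mathcal P$ has components
\begin{gather}
\dot Q=u(Q),\qquad\dot g=(Q^*\lambda)g,\qquad\dot w=-\mathrm{ad}^*_{Q^*\lambda}w,\label{gen1}\\
\int_S\dot P\cdot Y(Q)=-\int_S\Big(P\cdot(Y\cdot\nabla u)(Q)+\la w,Q^*\pounds_Y\lambda\ra\Big)\quad\text{for all }Y.\label{gen2}
\end{gather}

\begin{corollary}\label{collective}
Hamilton's equations for $H\circ\J_L$ are \eqref{gen1}--\eqref{gen2} with $\xi=G*\J_L(z)$. They have a unique global solution through each point of $\mathcal P$, and $\J_L$ maps it to a solution of \eqref{EP}.
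\end{corollary}

\begin{proof}
The first statement is the chain rule. Given $z_0$, let $\gamma_t$ be the curve from Proposition \ref{exist} for $\nu_0=\J_L(z_0)$. By equivariance, $\gamma_t\cdot z_0$ is a global solution. Conversely, any solution equals $\gamma_t^\xi\cdot z_0$ for its own velocity $\xi$. Its image under $\J_L$ then solves \eqref{EP}, which determines $\xi$.
\end{proof}

\subsection{The right action and the Kelvin-Noether theorem}
The generator of $(v,\tau)\in\mathfrak X(S)\sd\mathfrak t(S)$ is $(DQ\,v,\ \pounds_vg+g\tau)$. The right action therefore has the equivariant momentum map
\begin{equation}\label{JR}
\la\J_R(z),(v,\tau)\ra=\int_SP\cdot DQ\,v+\big\la w,\ (\pounds_vg)g^{-1}+\Ad_g\tau\big\ra .
\end{equation}
The two actions are commuting cotangent lifts, so each momentum map is invariant under the other action. In particular $\J_R$ is conserved by the collective motion. Its first component is a one-form density on $S$. Dividing it by a fixed positive density and integrating around a loop gives a conserved circulation, which extends the Kelvin-Noether theorem of \cite{HT}.

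\section{The dual pair and its exact domain}\label{s4}

Each tensor component of $w$ is a contravariant tensor density $w^{i_1\dots i_p}$ on $S$. Let $\dv w$ denote the list of all divergences $\sum_j\partial_jw^{i_1\dots j\dots i_p}$, over all components and all index positions. Scalar and gauge components contribute nothing to the list. At a zero of $w$ these divergences are tensorial, so we may define
\[
Z(z)=\{s\in S:\ P(s)=0,\ w(s)=0\},\qquad Z_0(z)=\{s\in Z(z):\ \dv w(s)=0\}.
\]

\begin{theorem}[Dual pair]\label{pair}
Let $z\in\mathcal P$.
\begin{enumerate}
\item[(i)] The following are equivalent: $\J_L$ and $\J_R$ form a dual pair at $z$; $\ker T_z\J_L=\mathfrak r_z$; the set $Z(z)$ has empty interior. Two such points have the same image under $\J_L$ exactly when they lie on one orbit of the right action.
\item[(ii)] The following are equivalent: the actions are mutually completely orthogonal at $z$; $\ker T_z\J_R=\mathfrak l_z$; the set $Z_0(z)$ is empty. Every smooth path of such points in a level set of $\J_R$ lies on one orbit of $\G$.
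\end{enumerate}
\end{theorem}

\begin{proof}
By invariance, $\mathfrak r_z\subset\ker T_z\J_L$ and $\mathfrak l_z\subset\ker T_z\J_R$. Call a tangent vector \emph{conormal} if its only nonzero component is $\delta P$ and $\delta P\cdot DQ=0$. By \eqref{JR}, conormal vectors lie in $\ker T_z\J_R$.

\medskip\noindent\emph{Step 1: proof of (i).}
Suppose $Z(z)$ has empty interior, and let $X\in\ker T_z\J_L$. In \eqref{dJL}, replace $(u,\lambda)$ by $(yu,y\lambda)$, where the function $y$ vanishes on $Q(S)$. This gives
\[
\int_Sdy(\delta Q)\,\big(P\cdot u(Q)+\la w,Q^*\lambda\ra\big)=0\qquad\text{for all }u,\lambda .
\]
Hence $dy(\delta Q)=0$ off $Z(z)$, and everywhere by continuity. So $\delta Q$ is tangent to $Q(S)$. After subtracting an element of $\mathfrak r_z$, we may assume $\delta Q=0$ and $\delta g=0$. Then \eqref{dJL} gives $\delta P=0$ and $\delta w=0$. Thus $\ker T_z\J_L=\mathfrak r_z$.

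As noted in \cite{GV2}, this equality implies \eqref{dual}. Indeed, $(\ker T_z\J_L)^\Omega=\mathfrak r_z^\Omega=\ker T_z\J_R$, and then $(\ker T_z\J_R)^\Omega=\mathfrak l_z^{\Omega\Omega\Omega}=\mathfrak l_z^\Omega=\ker T_z\J_L$.

Suppose instead that $Z(z)$ contains a nonempty open set $U$. Since $k<n$, there are a vector $X$ with only a $\delta Q$ component and a conormal vector $X'$, both supported in $U$, such that $\Omega(X,X')=\int_S\delta P'\cdot\delta Q\ne0$. By \eqref{dJL}, $X\in\ker T_z\J_L$, while $X'\in\ker T_z\J_R$. So \eqref{dual} fails.

Finally, let $\J_L(z)=\J_L(z')$, where both zero sets have empty interior. The support of this measure is $Q(S)=Q'(S)$. Using the right action, we may arrange $Q=Q'$ and $g=g'$. Then \eqref{JL} gives $P=P'$ and $w=w'$.

\medskip\noindent\emph{Step 2: reduction of (ii) to a local equation.}
Let $X\in\ker T_z\J_R$. The maps $u\mapsto u\circ Q$ and $\lambda\mapsto Q^*\lambda$ are onto, so after subtracting an element of $\mathfrak l_z$ we have $\delta Q=0$ and $\delta g=0$. Formula \eqref{JR} then shows that $X$ is conormal. Therefore $\ker T_z\J_R=\mathfrak l_z$ exactly when every conormal vector belongs to $\mathfrak l_z$. The same argument and \eqref{gen1} show that $\xi\cdot z$ is conormal exactly when
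\begin{equation}\label{vert}
u\circ Q=0,\qquad Q^*\lambda=0 .
\end{equation}

Choose oriented local coordinates in which $Q(s)=(s,0)$, and write $L=\R^k$. Below, $j\le k$ and $\alpha,\beta>k$. Under \eqref{vert} we have $Y\cdot\nabla u=[Y,u]$ on $Q(S)$, so \eqref{gen2} holds in these coordinates. Since $w\in W_L$,
\[
\la w,\pounds_Y\lambda\ra=\sum_iY^i\la w,\partial_i\lambda\ra+\sum_i\sum_{j\le k}\partial_jY^i\,\la E_{ij}w,\lambda\ra .
\]
Integration by parts gives the components of the conormal vector $\xi\cdot z$:
\begin{equation}\label{normal}
\delta P_\alpha=-P\cdot\partial_\alpha u-\la w,\partial_\alpha\lambda\ra
+\sum_j\la E_{\alpha j}w,\partial_j\lambda\ra+\la d_\alpha,\lambda\ra,
\qquad d_\alpha:=\sum_jE_{\alpha j}\partial_jw .
\end{equation}
The tensor $d_\alpha$ is a sum over index positions. Each term is the divergence of $w$ in one position, with $e_\alpha$ inserted in that position. Different positions involve disjoint sets of basis tensors. Hence, for each $\alpha$,
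\begin{equation}\label{dzero}
d_\alpha(s)=0\quad\Longleftrightarrow\quad\dv w(s)=0 .
\end{equation}

At a point of $Z_0(z)$, every term of \eqref{normal} vanishes. A conormal vector that is nonzero there cannot belong to $\mathfrak l_z$. So $\ker T_z\J_R=\mathfrak l_z$ requires $Z_0(z)=\emptyset$.

\medskip\noindent\emph{Step 3: solution of the local equation.}
Assume $Z_0(z)=\emptyset$. We must solve $\delta P_\alpha=\pi_\alpha$ subject to \eqref{vert}. By linearity and a partition of unity, we may suppose that the given $\pi_\alpha$ are supported in a small neighbourhood of a point $s_0$. The fields constructed below are extended to $\R^n$ by a cutoff in the normal variables.

Suppose first that $s_0\notin Z(z)$. Here we follow the construction of \cite{GV1,GV2}. Choose constants $(u_0,\lambda_0)$ for which $q=P\cdot u_0+\la w,\lambda_0\ra$ is nonzero near $s_0$. Then
\[
(u,\lambda)=-\frac{\sum_\alpha x^\alpha\pi_\alpha(s)}{q(s)}\,(u_0,\lambda_0)
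\]
satisfies \eqref{vert}, and \eqref{normal} gives $\delta P_\alpha=\pi_\alpha$.

Now suppose that $s_0\in Z(z)$. By \eqref{dzero}, every $d_\alpha(s_0)$ is nonzero. Moreover $E_{\beta\beta}d_\alpha=\delta_{\alpha\beta}d_\alpha$, while $E_{\beta\beta}W_L=0$. The vectors $d_\alpha(s_0)$ are therefore independent modulo $W_L$. Choose constants $\lambda^\beta\in V$ that annihilate $W_L$ and satisfy $\la d_\alpha(s_0),\lambda^\beta\ra=\delta_{\alpha\beta}$. For functions $\phi_\beta(s)$, put
\[
u=0,\qquad
\lambda=\sum_\beta\phi_\beta\,\lambda^\beta-\sum_{\alpha,\beta,j}x^\alpha\,\partial_j\phi_\beta\;E_{\alpha j}\lambda^\beta .
\]
Condition \eqref{vert} holds because the $\lambda^\beta$ annihilate $W_L$. On $Q(S)$ we have
\[
\la w,\partial_\alpha\lambda\ra=\sum_{\beta,j}\partial_j\phi_\beta\,\la E_{\alpha j}w,\lambda^\beta\ra=\sum_j\la E_{\alpha j}w,\partial_j\lambda\ra .
\]
The derivatives of $\phi_\beta$ thus cancel in \eqref{normal}, leaving
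\[
\delta P_\alpha=\sum_\beta\la d_\alpha,\lambda^\beta\ra\,\phi_\beta .
\]
This matrix is invertible near $s_0$, so we can solve for $\phi_\beta$.

We have proved $\ker T_z\J_R=\mathfrak l_z$. Interior points of $Z(z)$ belong to $Z_0(z)$, so part (i) also gives $\ker T_z\J_L=\mathfrak r_z$. This proves the equivalences in (ii). They show in particular that the condition $Z_0=\emptyset$ is $\G$-invariant.

\medskip\noindent\emph{Step 4: paths.}
Let $z_t$, $0\le t\le1$, be a path as in (ii). Extend $(\dot Q_t,\dot g_tg_t^{-1})$ to a compactly supported velocity, smoothly in $t$, and apply the inverse of its flow \eqref{flow} to $z_t$. This reduces the problem to constant $Q$ and $g$, in which case $\dot z_t$ is conormal.

The formulas of Step 3 remain valid, and are smooth, for $(s,t)$ near any given $(s_0,t_0)$. A partition of unity on $S\times[0,1]$ yields a smooth compactly supported $\xi_t$ with $\dot z_t=\xi_t\cdot z_t$. Then $(\gamma_t^\xi)^{-1}\cdot z_t$ has zero derivative, so $z_t=\gamma_t^\xi\cdot z_0$.
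\end{proof}

\begin{remark}[Comparison with EPDiff and gauge groups]
For $F=0$ one has $Z_0=Z$. The nonvanishing hypothesis of \cite{GV1,GV2} is then necessary for complete orthogonality, whereas the dual pair property holds on the larger set where $(P,w)$ is nonzero on a dense subset of $S$.

For tensors, complete orthogonality can hold at zeros. An example is given by one-forms on a circle, with $P=0$ and $w=\sin s$. Here $Z=\{0,\pi\}$ and $Z_0=\emptyset$.
\end{remark}

\begin{corollary}[Singular coadjoint orbits]\label{class}
Let $z,z'\in\mathcal P$ have nowhere vanishing charges. Then $\J_L(z)$ and $\J_L(z')$ lie on the same coadjoint orbit if and only if $z'$ can be moved by the right action so that $\J_R(z')=\J_R(z)$ and $(Q',g')\in\G\cdot(Q,g)$.
\end{corollary}

\begin{proof}
If $\J_L(z')=\J_L(\gamma\cdot z)$, Theorem \ref{pair}(i) moves $z'$ to $\gamma\cdot z$, which has both properties. Conversely, use the left action to arrange $(Q',g')=(Q,g)$. Equality of $\J_R$ then gives $w'=w$. The segment from $z$ to $z'$ stays in a level set of $\J_R$ and has $Z=\emptyset$. Theorem \ref{pair}(ii) applies.
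\end{proof}

\section{Application to exact forms and magnetohydrodynamics}\label{s5}

Let $K$ be trivial and let the fields $\lambda$ be $p$-forms, with $1\le p<n$. The charge is a $p$-current. Since $E_{ij}a=e_i\wedge\iota_{e^j}a$, we have
\[
D_ia=-e_i\wedge\partial a ,
\]
where $\partial$ is the boundary operator. The map $b\mapsto(e_i\wedge b)_i$ is injective on $(p-1)$-vectors. The admissible charges are therefore exactly the \emph{normal currents}, that is, the measures whose boundary is a measure.

By the Poincar\'e lemma, the space of exact $(p+1)$-forms is $d\Omega^p\simeq\Omega^p/d\Omega^{p-1}$. Its dual consists of the compactly supported $p$-currents with $\partial a=0$. The action \eqref{coad} preserves this condition. The geodesic equations on $\Diff\sd d\Omega^p$ are the restriction of \eqref{EP} to such currents.

\begin{corollary}[Exact forms]
For $\Diff\sd d\Omega^p$, every compactly supported measure $(m,a)$ with $\partial a=0$ generates a global measure-valued solution, and $|a|$ vanishes on $\Ha^p$-null sets. Theorems \ref{momap} and \ref{pair} hold on the phase space with
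\[
g\in\Omega^p(S)/d\Omega^{p-1}(S),\qquad\dv w=0 .
\]
On this space $Z_0=Z$.
\end{corollary}

\begin{proof}
A closed current that is a measure is admissible, so Theorems \ref{orbits} and \ref{dimension} apply. By Hodge theory, $d\Omega^{p-1}(S)$ is a closed complemented subspace, and the smooth dual of the quotient consists of the $w$ with $\dv w=0$. Pullback commutes with $d$ and is onto $\Omega^{p-1}(S)$. Hence both actions descend to the quotient, and the charge in \eqref{JL} is closed exactly when $\dv w=0$.

The previous proofs now apply with one change: condition \eqref{vert} only requires $Q^*\lambda$ to be exact. Subtracting an exact form from $\lambda$ does not alter the generator, and it restores $Q^*\lambda=0$.
\end{proof}

For $n=3$ and $p=1$ the charge is a divergence-free magnetic field $B$, and \eqref{EP} becomes
\[
m_t+\pounds_um=\mathrm{curl}(G_2*B)\times B,\qquad B_t=\mathrm{curl}(u\times B).
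\]
When $S$ is a union of circles, $w$ is constant on each circle and equals its magnetic flux. The collective equations are
\[
Q_t=u(Q),\qquad P_t=-Du(Q)^TP+w\,\mathrm{curl}(G_2*B)(Q)\times Q_s ,
\]
and conservation of $\J_R$ says that $w$ and $P\cdot Q_s$ are independent of time. Hamiltonian descriptions of ideal MHD by magnetic lines appear in \cite{KR}.

\section{Conclusions and open questions}
The existence of coadjoint orbits of singular measures on $\Diff\sd\T$ is decided by the highest weights of the tensor type. A component of the charge can concentrate in dimension $\ell(\mu)$ and in no lower dimension. On smooth closed submanifolds, every admissible momentum with smooth weights comes from the Kaluza-Klein momentum map. The zero sets $Z$ and $Z_0$ determine where the two forms of duality hold. The scalar and non-Abelian charges of \cite{HT} are the case $\ell=0$, and magnetic flux is the case $\ell=1$.

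Our evolution results assume smooth kernels. For the $H^1$ metric the geometric results are unchanged, but well-posedness of the collective equations needs a separate analysis. We have also not addressed the other question in \cite{HT}, whether singular solutions emerge from smooth data. Finally, admissible charges include branched and fractal supports, and we do not know a canonical phase space that describes their orbits.

\end{document}
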